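\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem*{th1}{Theorem~1}
\newtheorem*{th1'}{Theorem~$\mathbf 1'$}
\newtheorem*{th2}{Theorem~2}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\bF{{\mathbb F}}
\def\bP{{\mathbb P}}
\def\cO{{\mathcal O}}
\def\cS{{\mathcal S}}
\def\Sq{\operatorname{Sq}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Gr{\operatorname{Gr}}
\def\rk{\operatorname{rank}}
\def\im{\operatorname{im}}

\begin{document}

\title{Small resolutions that are not joined by ordinary flops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct two birational Calabi--Yau manifolds that cannot be joined
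by deformations and ordinary flops. This disproves Wang's soft
decomposition conjecture for $K$-equivalent varieties. It also shows that
Totaro's description of $SU$-bordism modulo flops fails at the prime $2$.
The two manifolds are small resolutions of one singular quotient, obtained
by shifting the level of a moment map in opposite directions.
\end{abstract}

\maketitle

\section{Introduction}

Let $X^+$ and $X^-$ be birational smooth complex projective varieties.
They are {\bf $K$-equivalent} if their canonical bundles have the same
pull-back to a common resolution, as happens when both bundles are
trivial. The basic example is an {\bf ordinary flop}, which replaces a
projective bundle $\bP(V^+)\to Z$ with normal bundle $\cO(-1)\otimes V^-$
by the bundle $\bP(V^-)\to Z$; here $V^+$ and $V^-$ have the same rank.
The effect of this operation on Chern numbers, motives and quantum
cohomology has been studied in detail \cite{To, LLW}.

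Most $K$-equivalences, however, are far more complicated. In his
{\bf soft decomposition conjecture}, Wang \cite{W1} proposed that the
complications disappear under deformation: after a symplectic deformation,
every $K$-equivalence should break into finitely many ordinary flops.
There is good evidence for this. In dimension three a $K$-equivalence is a
composite of flops \cite{Ko}, and the flopping curves split into ordinary
ones under local deformation. Birational hyperk\"ahler manifolds are
deformation equivalent \cite{Hu}. In every dimension, $K$-equivalent
varieties have the same complex elliptic genus \cite{BL, W2}, and Totaro
\cite{To} proved that ordinary flops span the kernel of this genus over
the rationals. So the conjecture holds up to rational complex cobordism.

Our main result is that the conjecture is false, even if deformations are
replaced by arbitrary homotopy equivalences.

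\begin{th1}
For every $n\geq 24$ there is an irreducible projective variety of
dimension $n$ with two projective small resolutions $X^+$ and $X^-$, both
with trivial canonical bundle, such that no finite sequence of homotopy
equivalences and ordinary flops leads from $X^+$ to $X^-$. For $n=24$ one
can arrange that $H^i(X^\pm,\cO)=0$ for $0<i<24$.
\end{th1}

The terms are to be read as follows. A resolution is {\bf small} if, for
each $i>0$, the points whose fiber has dimension $i$ form a set of
codimension greater than $2i$ \cite{GM}. An ordinary flop is the surgery
on closed smooth manifolds given in Definition~\ref{def_flop}. Its base
$Z$ may be any stably complex manifold, and the common rank of $V^\pm$ may
be any integer $r\geq 2$. It includes the algebraic and the symplectic
ordinary flops. The intermediate manifolds need not be complex or
symplectic.

In dimension $24$ the obstruction is a single characteristic number, and
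we can restate the result in those terms. Write $s_{3,3,3,3}$ for the
Pontryagin number that corresponds to the monomial symmetric function
$\sum x_i^6x_j^6x_k^6x_l^6$ of the Chern roots.

\begin{th1'}
\mbox{}
\begin{enumerate}
\item An ordinary flop of a closed spin manifold is again spin, and its
Pontryagin numbers are unchanged modulo $2$.
\item There are birational projective manifolds $X^+$ and $X^-$ of
dimension $24$, with trivial canonical bundles, such that
$s_{3,3,3,3}[X^+]$ is even and $s_{3,3,3,3}[X^-]$ is odd.
\end{enumerate}
\end{th1'}

The same obstruction bears on a question of Totaro. Let $J\subset MSU_*$
be the ideal of {\bf $SU$-flops}. It is generated by the twisted
projective bundles that measure the effect of a flop with $r=2$, whenever
these carry an $SU$-structure. Totaro proved that $J[1/2]$ is the kernel of
the complex elliptic genus on $MSU_*[1/2]$, and that the quotient is the
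polynomial ring $\Z[1/2][x_2,x_3,x_4]$ \cite[Theorem~6.1]{To}. He singled
out $MSU_*/J$ as the natural integral object \cite[\S1]{To}. Neither part
of his description survives at the prime $2$.

\begin{th2}
The kernel of the complex elliptic genus on $MSU_{48}$ is not contained in
$J$, and the ring $MSU_*/J$ is not finitely generated. Both statements
remain true if $J$ is enlarged by the $SU$-flops of all ranks $r\geq2$.
\end{th2}

\begin{Remark}
We do not compute $MSU_*/J$ completely, and we do not decide Wang's
conjecture in dimensions below $24$.
\end{Remark}

Our examples resemble the construction of Lerman and Tolman \cite{LT}.
They resolve a singular symplectic quotient by a circle by moving the level
of the moment map near each fixed component, in a direction that makes the
resolution small. When the positive and negative weight spaces have equal
dimension, either direction will do. For weights $\pm1$, the passage from
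one choice to the other is exactly an ordinary flop; compare \cite{GS}.

We compare this construction with its analogue for $U(2)$. For the circle,
the two choices differ by a projective bundle, and a spin projective bundle
has even Pontryagin numbers. For $U(2)$, the two choices are again small
resolutions of one space. In our example they are spin, and modulo $2$
their characteristic numbers are those of the {\em fourth powers} of the
two corresponding circle quotients. Those circle quotients are not spin,
and their Pontryagin numbers have different parities. A final twist by a
line bundle makes the canonical bundles trivial.

Several ingredients are borrowed. The description of a flop by a twisted
projective bundle is Totaro's \cite{To}. The $U(2)$ wall-crossing is the
Grassmannian flop, studied for instance in \cite{DS}. The comparison of
real, complex and quaternionic forms of a manifold through powers in
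unoriented bordism goes back to Conner and Floyd \cite{CF} and Milnor
\cite{Mi}. The closest earlier study of flops modulo $2$ that we know is
McTague's \cite{Mc}, which concerns real varieties.

\section{Ordinary flops and Pontryagin numbers}

This section defines ordinary flops and the invariant that they preserve.
Cohomology has coefficients in $\bF_2$ unless others are shown, and
$\bP(V)$ is the bundle of lines in $V$.

Let $V^+$ and $V^-$ be Hermitian vector bundles of the same rank $r\geq2$
over a closed stably complex manifold $Z$. Let the circle act on them with
weights $1$ and $-1$, so that the fiberwise moment map is
$\mu=|v^+|^2-|v^-|^2$. Writing $S$ and $D$ for the unit sphere and disc
bundles, put
$$
N^+=\bigl(S(V^+)\times_Z D(V^-)\bigr)/S^1,\qquad
N^-=\bigl(D(V^+)\times_Z S(V^-)\bigr)/S^1 .
$$
These are the disc bundles over $\bP(V^\pm)$ in the two shifted quotients
$\mu^{-1}(\pm1)/S^1$, as in \cite[\S4]{LT}. Each has real fiber dimension
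$2r$, and they have the common boundary
$L=(S(V^+)\times_Z S(V^-))/S^1$.

\begin{definition}\label{def_flop}
Two closed manifolds differ by an {\bf ordinary flop} if they have the form
$C\cup_L N^+$ and $C\cup_L N^-$, where $C$ is a compact manifold with
boundary $L$.
\end{definition}

An algebraic ordinary flop is of this form. The two varieties have a common
blow-up, and cutting any of the three open along $\bP(V^+)$, $\bP(V^-)$ or
the exceptional divisor produces the same manifold $C$.

Gluing the two disc bundles to each other gives
\begin{equation}\label{eq_P}
N^+\cup_L N^-=S(V^+\oplus V^-)/S^1=\bP\bigl(V^+\oplus\overline{V^-}\bigr).
\end{equation}
This is the manifold underlying Totaro's twisted projective bundle.

We now package the Pontryagin numbers modulo $2$. Let
$\Lambda=\bF_2[q_1,q_2,\dots]$. For a partition $I=(i_1,\dots,i_l)$, let
$q_I=q_{i_1}\cdots q_{i_l}$, and let $s_I$ be the polynomial that expresses
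the monomial symmetric function of type $I$ in the elementary ones. For a
real vector bundle $\xi$ and a closed manifold $X$, set
$$
\Theta(\xi)=\sum_I q_I\, s_I\bigl(w_2(\xi)^2,w_4(\xi)^2,\dots\bigr),
\qquad
\theta(X)=\int_X\Theta(TX)\in\Lambda .
$$
Since $p_i\equiv w_{2i}^2$ modulo $2$, the coefficients of $\theta(X)$ are
the Pontryagin numbers $s_I[X]$ modulo $2$. For a complex bundle with Chern
roots $x_i$,
$$
\Theta(\xi)=\prod_i\bigl(1+q_1x_i^2+q_2x_i^4+q_3x_i^6+\cdots\bigr).
$$
So $\Theta$ is multiplicative on complex bundles, and
$\theta:MU_*\to\Lambda$ is a ring homomorphism.

To reach all dimensions we need a slight refinement. For $b\geq0$ let
$$
\Pi_b(X)=\Bigl\{\int_X\Theta(TX)\,u_1\cdots u_b \ \Big|\
u_1,\dots,u_b\in H^1(X;\Z)\Bigr\}\subset\Lambda .
$$
In particular $\Pi_0(X)=\{\theta(X)\}$. Stiefel--Whitney classes of closed
manifolds are homotopy invariants by Wu's theorem \cite{MS}. Hence so are
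the sets $\Pi_b(X)$, and so is the property of being spin.

Let $\cS(X)\subset H^*(X)\otimes\Lambda$ be the $\Lambda$-subalgebra
generated by squares of reductions of integral classes. For a complex
bundle $\xi$, the classes $\Theta(\xi)^{\pm1}$ are polynomials in the
$c_i(\xi)^2$, so they lie in $\cS(X)$. We use two standard facts about the
$\Lambda$-linear extension of $\Sq^2$.
\begin{itemize}
\item By the Cartan formula, $\Sq^2$ is a derivation on reductions of
integral classes, and it is $\cS(X)$-linear.
\item If $X$ is closed and orientable, then
$\int_X\Sq^2a=\int_Xw_2(X)\,a$ for all $a$. This is Wu's formula.
\end{itemize}

\begin{Lemma}\label{lemma_bundle}
Let $V$ be a complex vector bundle of rank at least $2$ over a closed
stably complex manifold $Z$. If $P=\bP(V)$ is spin, then $\Pi_b(P)=\{0\}$
for all $b$.
\end{Lemma}

\begin{proof}
Let $\pi:P\to Z$ be the projection and let $h=c_1(\cO(1))$. The bundle $TP$
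is stably isomorphic to $\pi^*TZ\oplus(\pi^*V\otimes\cO(1))$. Its Chern
classes are therefore polynomials in $h$ whose coefficients are integral
classes on $Z$. Squaring, we find
$$
\Theta(TP)=\sum_{i\geq0}\sigma_i\,h^{2i},\qquad \sigma_i\in\pi^*\cS(Z).
$$
Let $u=u_1\cdots u_b$. This class comes from $Z$, because
$H^1(P;\Z)=H^1(Z;\Z)$. It is also pulled back from a torus, so
$\Sq^1u=\Sq^2u=0$.

The term $\sigma_0u$ comes from $Z$, so its integral over $P$ vanishes. For
$i\geq1$ we have
$$
\sigma_i\,u\,h^{2i}=\Sq^2\bigl(\sigma_i\,u\,h^{2i-1}\bigr),
$$
and the integral vanishes because $w_2(P)=0$.
\end{proof}

\begin{Proposition}\label{prop_invariance}
Suppose that $X^+$ and $X^-$ differ by an ordinary flop and that $X^+$ is
spin. Then $X^-$ is spin, and $\Pi_b(X^+)=\Pi_b(X^-)$ for all $b$.
\end{Proposition}

\begin{proof}
Write $X^\pm=C\cup_LN^\pm$, and let $P$ be the projective bundle
\eqref{eq_P}. By the Thom isomorphism,
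\begin{equation}\label{eq_thom}
H^i(N^\pm,L)=0\quad\text{for } i\leq3,
\end{equation}
with coefficients in $\Z$ or in $\bF_2$. Thus the restrictions
$H^i(X^-)\to H^i(C)$ and $H^i(P)\to H^i(N^+)$ are injective for $i\leq2$.
Both $C$ and $N^+$ are codimension zero submanifolds of $X^+$, so $w_1$ and
$w_2$ vanish on them. Hence $X^-$ and $P$ are spin.

Attach $C\times[0,1]$, $N^+\times[0,1]$ and $N^-\times[0,1]$ to the product
of $L$ with a hexagon, along alternate sides, as in \cite[Lemma~2.1]{To}.
The result is a compact manifold $W$ with boundary
$X^+\sqcup X^-\sqcup P$. It is homotopy equivalent to the union of $C$,
$N^+$ and $N^-$ along $L$. By \eqref{eq_thom}, both restrictions
$H^1(W;\Z)\to H^1(X^\pm;\Z)$ are isomorphisms.

For $u_1,\dots,u_b\in H^1(W;\Z)$, the class $\Theta(TW)u_1\cdots u_b$
integrates to zero over $\partial W$. Its integral over $P$ vanishes by
Lemma~\ref{lemma_bundle}. So its integrals over $X^+$ and $X^-$ agree.
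\end{proof}

\section{The two perturbed quotients}

In this section we construct the varieties of Theorem~1. Their Pontryagin
numbers are computed in the next section.

\subsection*{The key idea}
Let $E$ and $F$ be Hermitian bundles of rank $2k$ on a smooth projective
variety $M$, and let $\varphi:E\to F$ be a holomorphic map. Consider all
factorizations
$$
E_p\xrightarrow{\ \alpha\ }\C^k\xrightarrow{\ \beta\ }F_p,
\qquad \beta\alpha=\varphi(p),\quad p\in M.
$$
The group $U(k)$ acts on them, with moment map proportional to
$\alpha\alpha^*-\beta^*\beta$. The quotient at level zero is the singular
locus where $\rk\varphi\leq k$. At a positive scalar level $\alpha$ is onto,
and the quotient records its kernel. At a negative scalar level $\beta$ is
one-to-one, and the quotient records its image. Since $E$ and $F$ have the
same rank, both shifts give small resolutions.

For $k=1$ this is the situation of \cite{LT}, with $V^+=E^*$ and $V^-=F$
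over the zero set of $\varphi$. We will take one such circle quotient and
tensor all of its linear data with $\C^2$. The proofs use only the
algebraic description of the quotients, which we give next.

\subsection{The construction}
Assume that $E^*\otimes F$ is generated by a finite-dimensional space of
sections, and let $\varphi$ be a general element of that space. Put
$$
D=\{p\in M\mid \rk\varphi(p)\leq k\}.
$$
Let $K\subset E$ and $I\subset F$ be the tautological subbundles on the
Grassmann bundles $\Gr(k,E)$ and $\Gr(k,F)$. Set
\begin{align*}
\mathcal N^+&=\Gr(k,E), & B^+&=\Hom(K,F),\\
\mathcal N^-&=\Gr(k,F), & B^-&=\Hom(E,F/I).
\end{align*}
The map $\varphi$ induces a section of $B^\pm$ over $\mathcal N^\pm$.

\begin{definition}
The {\bf perturbed quotients} of $(M,E,F)$ are the zero loci of these
sections:
$$
X^+=\{(p,K)\mid K\subset\ker\varphi(p)\},\qquad
X^-=\{(p,I)\mid \im\varphi(p)\subset I\}.
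$$
\end{definition}

\begin{Proposition}\label{prop_small}
The two sections are transverse to zero, so $X^+$ and $X^-$ are smooth and
projective of pure dimension $\dim M-k^2$. The projections $X^\pm\to D$ are
small resolutions. The canonical bundle of each is the pull-back of
$$
K_M\otimes(\det F\otimes\det E^*)^{k}.
$$
In particular, $X^+$ and $X^-$ are $K$-equivalent.
\end{Proposition}

\begin{proof}
The bundles $B^\pm$ are quotients of the pull-back of $E^*\otimes F$, so our
space of sections generates them. Transversality follows from generic
smoothness. For the same reason, the locus where $\varphi$ has rank $k-i$
is empty or has codimension $(k+i)^2$ in $M$.

Both projections are isomorphisms over the locus $i=0$. For $i>0$ their
fibers are Grassmannians of dimension $ki$, while
$$
(k+i)^2-k^2=2ki+i^2>2ki .
$$
So the locus $i=0$ is dense in $X^+$, in $X^-$ and in $D$, and both
projections are small.

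The relative tangent bundle $\Hom(K,E/K)$ of $\mathcal N^+$ has determinant
$(\det K)^{-2k}\otimes(\det E)^k$, and
$\det B^+=(\det K)^{-2k}\otimes(\det F)^k$. Adjunction gives the formula
for $X^+$. On $\mathcal N^-$ the two determinants are
$(\det F/I)^{2k}\otimes(\det F)^{-k}$ and
$(\det F/I)^{2k}\otimes(\det E)^{-k}$, which gives the same answer.
\end{proof}

\subsection{The examples}
On a product of two Grassmannians of $k$-planes,let $U_1$ and $U_2$ be the duals of the tautological bundles, and put
$\cO(a,b)=(\det U_1)^a\otimes(\det U_2)^b$. In each example below,
$$
E=\cO^{2k},\qquad F=U_1\oplus U_2 .
$$
We name the perturbed quotients as follows.
$$
\begin{array}{c|c|c|c|c}
k & \text{base} & \text{quotients} & \text{dimension} &
\text{canonical bundle}\\ \hline
1 & \bP^5\times\bP^2 & X_1^\pm & 6 & \cO(-5,-2)\\
2 & \Gr(2,12)\times\Gr(2,6) & X_2^\pm & 24 & \cO(-10,-4)\\
2 & \Gr(2,13)\times\Gr(2,6) & Y^\pm & 26 & \cO(-11,-4)\\
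2 & M_0 & X_0^\pm & 24 & \cO
\end{array}
$$
In the last row, $M_0\subset\Gr(2,13)\times\Gr(2,6)$ is the zero locus of a
general section of the globally generated bundle
$$
V=U_1\otimes\cO(5,2).
$$
Since $\det V=\cO(11,4)$, we have $K_{M_0}=\cO(-2,-2)$. The last column now
follows from Proposition~\ref{prop_small}. We use one general $\varphi$ for
the last two rows. Then $X_0^\pm$ is the zero locus of a section of $V$ on
$Y^\pm$.

\begin{Lemma}\label{lemma_CY}
The manifolds $X_0^\pm$ are connected, and $H^i(X_0^\pm,\cO)=0$ for
$0<i<24$.
\end{Lemma}

\begin{proof}
Both assertions are birationally invariant, so it is enough to treat
$X_0^+$. Write $Y=Y^+$. The map $\varphi$ is a pair of injective linear maps
$\C^4\to(\C^{13})^*$ and $\C^4\to(\C^6)^*$. A point of $Y$ is a plane
$K\subset\C^4$ together with planes in $\C^{13}$ and $\C^6$ that are
annihilated by the two images of $K$. So $Y$ is a Zariski locally trivial
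bundle over $\Gr(2,4)$ with fiber $\Gr(2,11)\times\Gr(2,4)$. It is thus
rational. Hence $H^i(Y,\cO)=0$ for $i>0$, and $H^i(Y,K_Y)=0$ for $i<26$.

We claim that $V^*$ has no cohomology on $Y$. It embeds in a sum of copies
of $\cO(-5,-2)$, so it has no sections. Next, $V^*=K_Y\otimes V$, because
$\det V=K_Y^{-1}$. Let $Q\to Y$ be the bundle of rank one quotients of
$U_1$. Then $K_Q=K_Y\otimes\cO(1,0)\otimes\cO_Q(-2)$, and so
$$
H^i(Y,K_Y\otimes V)=H^i\bigl(Q,\,K_Q\otimes\cO_Q(3)\otimes\cO(4,2)\bigr).
$$
The bundle $\cO_Q(3)\otimes\cO(4,2)$ is ample on the corresponding
projective bundle over $\Gr(2,13)\times\Gr(2,6)$. The map from $Q$ to that
bundle is birational onto its image, so the pull-back to $Q$ is nef and
big. The groups with $i>0$ therefore vanish by the Kawamata--Viehweg
theorem.

The lemma now follows from the Koszul resolution
$0\to K_Y\to V^*\to\cO_Y\to\cO_{X_0^+}\to0$.
\end{proof}

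\section{Computation of the Pontryagin numbers}

We compute $\theta$ first for the circle quotients $X_1^\pm$, then for
$X_2^\pm$, and finally for $X_0^\pm$. For a complex vector bundle $B$ on a
compact complex manifold $N$, put
$$
\theta(N,B)=\int_N\Theta(TN)\,\Theta(B)^{-1}\,c_{\mathrm{top}}(B).
$$
If $N_1$ is the zero locus of a transverse section of $B_1$, then
\begin{equation}\label{eq_zero}
\theta(N,B_1\oplus B_2)=\theta(N_1,B_2|_{N_1}).
\end{equation}
In particular, $\theta(X^\pm)=\theta(\mathcal N^\pm,B^\pm)$ for any pair of
perturbed quotients.

\subsection{The circle quotients}

\begin{Lemma}\label{lemma_six}
The coefficient of $q_3$ is $0$ in $\theta(X_1^+)$ and $1$ in
$\theta(X_1^-)$.
\end{Lemma}

\begin{proof}
This coefficient is the reduction of the integer $\int\sum x_i^6$, where the
$x_i$ are the Chern roots of the tangent bundle. Let $h_1$ and $h_2$ be the
hyperplane classes of $\bP^5$ and $\bP^2$. The tangent bundle of the base
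contributes $6h_1^6+3h_2^6=0$ to the sum.

We have $\mathcal N^+=\bP^5\times\bP^2\times\bP^1$. If $h$ is the hyperplane
class of the last factor, then $B^+$ has Chern roots $h_1+h$ and $h_2+h$.
The integer for $X_1^+$ is thus the coefficient of $h_1^5h_2^2h$ in
$$
-(h_1+h)^7(h_2+h)-(h_1+h)(h_2+h)^7 .
$$
The first term has degree one in $h_2$, and the second has degree one in
$h_1$. So the coefficient is $0$.

On $\mathcal N^-$, let $\eta=c_1(F/I)$. Then $(\eta-h_1)(\eta-h_2)=0$, and
integration along the fiber sends $\eta^m$ to $\sum_{a+b=m-1}h_1^ah_2^b$.
The relative tangent bundle has first Chern class $2\eta-h_1-h_2$, whose
square is $(h_1-h_2)^2$. The bundle $B^-$ has Chern roots $\eta,\eta$. The
integer for $X_1^-$ is therefore
$$
\int_{\mathcal N^-}\bigl((h_1-h_2)^6-2\eta^6\bigr)\eta^2
=\int_{\bP^5\times\bP^2}(h_1-h_2)^6(h_1+h_2)\;-\;2=(15-6)-2=7. \qedhere
$$
\end{proof}

\begin{Remark}
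The varieties $X_1^+$ and $X_1^-$ differ by an ordinary flop. So the spin
hypothesis in Proposition~\ref{prop_invariance} cannot be dropped.
\end{Remark}

\subsection{From the circle to $U(2)$}
Let $G=(\Z/2)^2$, and let $R$ be its complex regular representation. We use
the localization formula modulo $2$ \cite{tD, AP}. It says that if $G$ acts
smoothly on a closed manifold $N$, with fixed manifold $N'$ and normal
bundle $\nu$, then for every $a\in H_G^*(N)$,
\begin{equation}\label{eq_loc}
\int_Na=\int_{N'}\frac{a|_{N'}}{e(\nu)}
\end{equation}
in the fraction field of $H^*(BG)$. Here $e(\nu)$ is the top equivariant
Stiefel--Whitney class.

\begin{Lemma}\label{lemma_fourth}
Let $G$ act holomorphically on a compact complex manifold $N$ and on a
bundle $B\to N$, with fixed manifold $N'$. Suppose that there are
isomorphisms of smooth complex $G$-bundles
$$
TN|_{N'}\cong TN'\otimes R,\qquad B|_{N'}\cong B'\otimes R,
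$$
where $G$ acts trivially on $B'$. Then $\theta(N,B)=\theta(N',B')^4$.
\end{Lemma}

\begin{proof}
Apply \eqref{eq_loc} to the component of degree $\dim_{\mathbb R}N$ of the
equivariant class $\Theta(TN)\Theta(B)^{-1}c_{\mathrm{top}}(B)$, one
monomial of $\Lambda$ at a time. The left side lies in $H^0(BG)$ and equals
$\theta(N,B)$. The right side depends only on $N'$ and $B'$.

Now let $G$ permute the factors of $(N')^4$ simply transitively, and let it
act in the same way on the external sum of four copies of $B'$. The fixed
manifold is the diagonal. Along it, the tangent bundle is $TN'\otimes R$ and
the external sum is $B'\otimes R$. So this pair has the same value of
$\theta$ as $(N,B)$, and that value is $\theta(N',B')^4$.
\end{proof}

\begin{Proposition}\label{prop_fourth}
We have $\theta(X_2^\pm)=\theta(X_1^\pm)^4$, and
$\theta(\Gr(2,2j+2))=\theta(\bP^j)^4$ for all $j\geq1$.
\end{Proposition}

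\begin{proof}
Let the quaternion group $Q_8\subset SU(2)$ act on $\C^2$, and identify $G$
with $Q_8/\{\pm1\}$. The representation $\C^2$ is irreducible and self-dual.
Moreover $\End(\C^2)\cong R$, since the matrices $1,i,j,k$ span the four
characters of $G$.

For any vector space $A$, the group $Q_8$ acts on $A\otimes\C^2$ through the
second factor. By Schur's lemma the invariant planes are those of the form
$\ell\otimes\C^2$, with $\ell\subset A$ a line. So the fixed set of $G$ on
$\Gr(2,A\otimes\C^2)$ is $\bP(A)$. The tangent space at a fixed point is
$$
\Hom\bigl(\ell\otimes\C^2,(A/\ell)\otimes\C^2\bigr)
=\Hom(\ell,A/\ell)\otimes R .
$$
Taking $A=\C^{j+1}$ and $B=0$ in Lemma~\ref{lemma_fourth} proves the second
assertion.

For the first, write $\C^{12}=\C^6\otimes\C^2$, $\C^6=\C^3\otimes\C^2$ and
$E=\cO^2\otimes\C^2$. Then $Q_8$ acts on the base of the second example, on
$E$ and $F$, and on $\mathcal N^\pm$ and $B^\pm$. The element $-1$ acts
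trivially on $\mathcal N^\pm$ and $B^\pm$, so these carry actions of $G$.
Mark the objects of the first example with a prime. By the previous
paragraph, the fixed set in $\mathcal N^\pm$ is $(\mathcal N^\pm)'$. Over
it, each of the tautological bundles, and each of $E$ and $F$, is its primed
counterpart tensored with $\C^2$.

Up to a smooth equivariant splitting, $T\mathcal N^\pm$ is the sum of the
tangent bundles of the two base Grassmannians and of the fiber. Each of
these, and also $B^\pm$, is a bundle of homomorphisms between two bundles of
the form $A'\otimes\C^2$. So each restricts to its primed counterpart
tensored with $R$, and Lemma~\ref{lemma_fourth} applies.
\end{proof}

Note that $\varphi$ need not be invariant, since only the pair
$(\mathcal N^\pm,B^\pm)$ enters the argument.

\subsection{Trivializing the canonical bundle}

\begin{Lemma}\label{lemma_twist}
Let $U$ be a bundle of rank two on a compact complex manifold $Y$, with
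$c_1(U)\equiv c_1(Y)$ modulo $2$. Then
$\theta(Y,U\otimes\mathcal L)=\theta(Y,U)$ for every line bundle
$\mathcal L$.
\end{Lemma}

\begin{proof}
Write $c_i=c_i(U)$ and $\ell=c_1(\mathcal L)$, reduced modulo $2$. The
operator $d=\Sq^2+c_1$ is $\cS(Y)$-linear, and $\int_Yda=0$ for all $a$ by
Wu's formula. Since $\Sq^2c_2=c_1c_2$ for a bundle of rank two, we have
$$
c_2(U\otimes\mathcal L)=c_2+c_1\ell+\ell^2=c_2+d\ell,
\qquad d(\ell c_2)=\ell^2c_2 .
$$
Put $\sigma=\Theta(TY)\Theta(U)^{-1}$ and
$\sigma'=\Theta(TY)\Theta(U\otimes\mathcal L)^{-1}$. Both lie in $\cS(Y)$.
Twisting by $\mathcal L$ leaves $c_1^2$ unchanged and adds
$\ell^2(c_1^2+\ell^2)$ to $c_2^2$. Hence $\sigma'=\sigma+\ell^2\tau$ with
$\tau\in\cS(Y)$. It follows that
$$
\sigma'c_2(U\otimes\mathcal L)
=\sigma c_2+\tau\ell^2c_2+\sigma'd\ell
=\sigma c_2+d\bigl(\tau\ell c_2+\sigma'\ell\bigr).
$$
Now integrate over $Y$.
\end{proof}

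\begin{Proposition}\label{prop_main}
We have $\theta(X_0^\pm)=\theta(X_1^\pm)^4$. In particular, the coefficient
of $q_3^4$ is $0$ in $\theta(X_0^+)$ and $1$ in $\theta(X_0^-)$.
\end{Proposition}

\begin{proof}
The canonical bundle of $Y^\pm$ is $\cO(-11,-4)$, so
$c_1(Y^\pm)\equiv c_1(U_1)$ modulo $2$. By \eqref{eq_zero} and
Lemma~\ref{lemma_twist},
$$
\theta(X_0^\pm)=\theta\bigl(Y^\pm,U_1\otimes\cO(5,2)\bigr)
=\theta(Y^\pm,U_1).
$$
The right side equals $\theta(\mathcal N^\pm,B^\pm\oplus U_1)$, computed
over $\Gr(2,13)\times\Gr(2,6)$. A nonzero section of $U_1$ vanishes
transversally along $\Gr(2,12)\times\Gr(2,6)$. Applying \eqref{eq_zero}
to this section gives $\theta(Y^\pm,U_1)=\theta(X_2^\pm)$. The result now
follows from Proposition~\ref{prop_fourth} and Lemma~\ref{lemma_six},
because taking fourth powers is additive in $\Lambda$.
\end{proof}

\section{The obstruction}

It remains to combine the invariance proved in Section~2 with the
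computation of Section~4.

\begin{proof}[Proof of Theorem~$1'$]
The first part is the case $b=0$ of Proposition~\ref{prop_invariance}. For
the second, take $X^\pm=X_0^\pm$. The coefficient of $q_3^4$ in $\theta$ is
$s_{3,3,3,3}$ modulo $2$, so Proposition~\ref{prop_main} applies.
\end{proof}

\begin{proof}[Proof of Theorem~1]
Let $A$ be an abelian variety of dimension $g=n-24$, and put
$X^\pm=X_0^\pm\times A$. By Proposition~\ref{prop_small} and
Lemma~\ref{lemma_CY}, these are small resolutions of the irreducible variety
$D\times A$, with trivial canonical bundles. For $g=0$ they have the stated
vanishing of $H^i(\cO)$.

Lemma~\ref{lemma_CY} gives $H^1(X_0^\pm;\Z)=0$, so every class in
$H^1(X^\pm;\Z)$ comes from $A$. The tangent bundle of $A$ is trivial.
Therefore $\Pi_{2g}(X^\pm)$ is $\{\theta(X_0^\pm)\}$ if $g=0$, and is
$\{0,\theta(X_0^\pm)\}$ if $g>0$. In both cases
$\Pi_{2g}(X^+)\neq\Pi_{2g}(X^-)$, by Proposition~\ref{prop_main}.

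The manifold $X^+$ is spin. Homotopy equivalences and ordinary flops
preserve both the spin condition and the set $\Pi_{2g}$, the latter
operations by Proposition~\ref{prop_invariance}. So no sequence of them
reaches $X^-$.
\end{proof}

\begin{Remark}
The same argument applies to $X_2^+$ and $X_2^-$, whose canonical bundles
are squares. The variety $X_2^+$ is a bundle over $\Gr(2,4)$ with fiber
$\Gr(2,10)\times\Gr(2,4)$. So the conjecture also fails for rational
varieties.
\end{Remark}

\begin{proof}[Proof of Theorem~2]
The manifold underlying an $SU$-flop of any rank is a spin manifold of the
form \eqref{eq_P}. By Lemma~\ref{lemma_bundle}, the ring homomorphism
$\theta:MSU_*\to\Lambda$ vanishes on all of them. It therefore vanishes on
the ideal that they generate.

The varieties $X_0^\pm$ are $K$-equivalent, so they have the same complex
elliptic genus \cite{BL, W2}. Thus $[X_0^+]-[X_0^-]\in MSU_{48}$ lies in the
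kernel of that genus. It does not lie in the ideal, since $\theta$ does not
vanish on it.

For even $j\geq2$, let $W_j\subset\Gr(2,2j+3)$ be the zero locus of a
general section of $U\otimes(\det U)^{j+1}$, where $U$ is the dual of the
tautological bundle. Its canonical bundle is trivial by adjunction. By
Lemma~\ref{lemma_twist} and Proposition~\ref{prop_fourth},
$$
\theta(W_j)=\theta\bigl(\Gr(2,2j+3),U\bigr)
=\theta\bigl(\Gr(2,2j+2)\bigr)=\theta(\bP^j)^4 .
$$
The coefficient of $q_{j/2}$ in $\theta(\bP^j)$ is $j+1$, which is odd. So
every variable $q_i$ occurs in some element of $\theta(MSU_*)$. A finitely
generated subring of $\Lambda$ involves only finitely many variables. Hence
$\theta(MSU_*)$ is not finitely generated, and neither is the quotient of
$MSU_*$ by the ideal, which maps onto it.
\end{proof}

\begin{thebibliography}{LLW}

\bibitem[AP]{AP} C. Allday and V. Puppe, {\em Cohomological methods in
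transformation groups}, Cambridge University Press, 1993.

\bibitem[BL]{BL} L. Borisov and A. Libgober, Elliptic genera of singular
varieties, {\em Duke Math. J.} {\bf 116} (2003), 319--351.

\bibitem[CF]{CF} P. Conner and E. Floyd, {\em Differentiable periodic maps},
Springer, 1964.

\bibitem[tD]{tD} T. tom Dieck, Lokalisierung \"aquivarianter
Kohomologie-Theorien, {\em Math. Z.} {\bf 121} (1971), 253--262.

\bibitem[DS]{DS} W. Donovan and E. Segal, Window shifts, flop equivalences
and Grassmannian twists, {\em Compos. Math.} {\bf 150} (2014), 942--978.

\bibitem[GM]{GM} M. Goresky and R. MacPherson, Intersection homology II,
{\em Invent. Math.} {\bf 72} (1983), 77--129.

\bibitem[GS]{GS} V. Guillemin and S. Sternberg, Birational equivalence in
the symplectic category, {\em Invent. Math.} {\bf 97} (1989), 485--522.

\bibitem[Hu]{Hu} D. Huybrechts, Compact hyperk\"ahler manifolds: basic
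results, {\em Invent. Math.} {\bf 135} (1999), 63--113.

\bibitem[Ko]{Ko} J. Koll\'ar, Flops, {\em Nagoya Math. J.} {\bf 113} (1989),
15--36.

\bibitem[LLW]{LLW} Y.-P. Lee, H.-W. Lin and C.-L. Wang, Flops, motives, and
invariance of quantum rings, {\em Ann. of Math.} {\bf 172} (2010), 243--290.

\bibitem[LT]{LT} E. Lerman and S. Tolman, Intersection cohomology of $S^1$
symplectic quotients and small resolutions, {\em Duke Math. J.} {\bf 103}
(2000), 79--99.

\bibitem[Mc]{Mc} C. McTague, Stiefel--Whitney numbers for singular
varieties, preprint.

\bibitem[Mi]{Mi} J. Milnor, On the Stiefel--Whitney numbers of complex
manifolds and of spin manifolds, {\em Topology} {\bf 3} (1965), 223--230.

\bibitem[MS]{MS} J. Milnor and J. Stasheff, {\em Characteristic classes},
Princeton University Press, 1974.

\bibitem[To]{To} B. Totaro, Chern numbers for singular varieties and
elliptic homology, {\em Ann. of Math.} {\bf 151} (2000), 757--791.

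\bibitem[W1]{W1} C.-L. Wang, $K$-equivalence in birational geometry, in
{\em Second International Congress of Chinese Mathematicians},
International Press, 2004.

\bibitem[W2]{W2} C.-L. Wang, $K$-equivalence in birational geometry and
characterizations of complex elliptic genera, {\em J. Algebraic Geom.}
{\bf 12} (2003), 285--306.

\end{thebibliography}

\end{document}
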